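\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{theoremproof}[1]
  {\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{#1}}}]}
  {\end{proof}}

\newcommand{\Cantor}{2^\omega}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\OCA}{\mathsf{OCA}_{\mathrm T}}
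\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ap}{\mathfrak{ap}}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\hull}{\operatorname{hull}}

\title{Obstructions to almost-normal MAD families\\
and to weak \texorpdfstring{$\lambda$}{lambda}-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corral, Rodrigues and Ronchim proved that no MAD family is almost-normal under
$\OCA+\ap>\omega_1$. We prove that each of the two hypotheses suffices by
itself. Hence, under Martin's Axiom, an almost-normal MAD family exists if and
only if $\CH$ holds, which answers a question of Corral. We also show that
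the existence of such a family implies $\fb\leq\fs$, $\fr\leq\fd$ and
$\cofN=\fc$, and that there is none in the Cohen, random, Sacks, Hechler,
Laver, Mathias or Miller model. Finally, we characterize the existence of a
first countable weak $\lambda$-space which is not a $\lambda$-space. It
implies $\fr\leq\fd$, so every weak $\lambda$-set is a $\lambda$-set in the
random model.
\end{abstract}

\section{Introduction}

Separation properties of Isbell--Mr\'owka spaces express combinatorial
properties of almost disjoint families, and are closely tied to special sets
of reals. Given an infinite almost disjoint family
$\A\subseteq[\omega]^\omega$, the space $\Psi(\A)$ is the set $\omega\cup\A$,
where the integers are isolated and each $a\in\A$ compactifies the discrete
set $a$. If $\A$ is maximal (a MAD family), then $\Psi(\A)$ is never normal.
It is natural to ask how close to normal it can be.

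\begin{definition}
The family $\A$ is \emph{almost-normal} if any two disjoint closed subsets of
$\Psi(\A)$, at least one of them regular closed, have disjoint neighborhoods.
\end{definition}

Garc\'ia-Balan and Szeptycki \cite{GS} asked whether a MAD family can be
almost-normal. Corral \cite{Corral} showed that the Proper Forcing Axiom
forbids this, and asked whether such families are compatible with Martin's
Axiom \cite[end of Section~3]{CorralPreprint}. Corral, Rodrigues and Ronchim
have recently constructed one under $\CH$ \cite[Theorem~5]{CRR}, and have
shown that there is none under $\OCA+\ap>\omega_1$ \cite[Theorem~6]{CRR}.
Here $\OCA$ is Todor\v cevi\'c's Open Coloring Axiom. The cardinals we use
are recalled in Section~\ref{sec:prelim}.

Both nonexistence proofs find two subfamilies of $\A$ of size $\omega_1$ which
cannot be separated, and then separate them weakly. Martin's Axiom does not
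provide the first step: by a theorem of Dow and Shelah \cite{DS}, it is
consistent with $\MA+\neg\CH$ that some MAD family has no such pair of
subfamilies. We use instead a gap with one side in $\A$ and the other side
made of partitioners of $\A$. Almost-normality itself supplies this gap.

\begin{theorem}\label{thm:main}
Suppose that there is an almost-normal MAD family. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\ap=\omega_1$;
\item $\OCA$ fails;
\item $\cofN=\fc$;
\item $\fb\leq\fs$ and $\fr\leq\fd$;
\item some unbounded subset of $\Baire$ has no unbounded subset of size less
than $\fd$.
\end{enumerate}
\end{theorem}

By (1) and (2), either hypothesis of \cite[Theorem~6]{CRR} can be dropped.
Since $\MA$ implies $\ap=\fc$, we obtain the answer to Corral's question from
(1), (3) and the construction in \cite{CRR}.

\begin{corollary}
Assume $\MA$, or assume $\cofN=\omega_1$. Then an almost-normal MAD family
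exists if and only if $\CH$ holds.
\end{corollary}

We also settle the problem in the classical models of $\fc=\omega_2$. Each is
obtained from a model of $\CH$ by adding $\omega_2$ reals of the named kind,
as in \cite[Section~11]{Blass}.

\begin{theorem}\label{thm:models}
There is no almost-normal MAD family in the Cohen, random, Sacks, Hechler,
Laver, Mathias or Miller model.
\end{theorem}

The table lists the reason in each case.
\begin{center}
\begin{tabular}{ll}
Model & Obstruction\\\hline
Sacks & $\cofN<\fc$\\
Hechler, Laver & $\fs<\fb$\\
random & $\fd<\fr$\\
Cohen, Miller & unbounded sets have unbounded subsets of size $\omega_1<\fd$\\
Mathias & the Laver property over a Mathias extension
\end{tabular}
\end{center}

These results suggest asking whether the existence of an almost-normal MAD
family is equivalent to $\CH$. We have not been able to prove or refute this.

The inequalities in (4) also govern the other subject of \cite{CRR}. A space
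is a \emph{$\lambda$-space} if its countable subsets are $G_\delta$. It is a
\emph{weak $\lambda$-space} if any two disjoint countable subsets lie on
opposite sides of a partition of the space into two $F_\sigma$ sets. For
separable metrizable spaces one speaks of $\lambda$-sets and weak
$\lambda$-sets; the latter were introduced in \cite{RRS}.

The least size of a set of reals which is not a weak $\lambda$-set is exactly
$\max\{\fb,\fs\}$ \cite[Theorem~1]{CRR}, so the two classes of sets differ
when $\fb<\fs$. They also differ when $\mathfrak p=\fc$ \cite{CRR,OL}. They
coincide in the Cohen model \cite[Theorem~3]{CRR}, and when $\fs<\fb$ they
coincide even for first countable spaces \cite[Proposition~5.1]{CRR}. We
strengthen these last two results.

\begin{theorem}\label{thm:lambda}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some first countable weak $\lambda$-space is not a $\lambda$-space.
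\item There are an unbounded $\F\subseteq\Baire$ and functions $h_S\in\Baire$,
for $S\subseteq\omega$, such that $S$ splits none of the sets
$\{n:f(n)>h_S(n)\}$ with $f\in\F$.
\end{enumerate}
These statements imply $\fb\leq\fs$ and $\fr\leq\fd$. They hold if
$\fb=\fs=\fc$, and they fail in the Cohen model.
\end{theorem}

In particular, every weak $\lambda$-set is a $\lambda$-set when $\fd<\fr$, as
happens in the random model. Moreover, when $\fb=\fc$, the hypothesis
$\fs<\fb$ of \cite[Proposition~5.1]{CRR} is necessary as well as sufficient.

\medskip
The sections are arranged as follows.
\begin{itemize}[leftmargin=\parindent]
\item Section~\ref{sec:prelim}: notation, quoted results, and the hull of a set.
\item Section~\ref{sec:gap}: the gap, and Theorem~\ref{thm:main}(1).
\item Section~\ref{sec:thin}: thin sets, and Theorem~\ref{thm:main}(2),(3).
\item Section~\ref{sec:lambda}: Theorem~\ref{thm:main}(4) and
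Theorem~\ref{thm:lambda}.
\item Section~\ref{sec:bounded}: Theorem~\ref{thm:main}(5), and the Cohen and
Miller models.
\item Section~\ref{sec:mathias}: the Mathias model, and
Theorem~\ref{thm:models}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For $X,Y\subseteq\omega$, we say that $X$ \emph{meets} $Y$ if $X\cap Y$ is
infinite, and otherwise we write $X\perp Y$. ``Almost all'' means all but
finitely many. A set $S$ \emph{splits} $X$ if both $S$ and $\omega\setminus S$
meet $X$; thus finite sets are never split.

A \emph{partitioner} for an almost disjoint family $\A$ is a set
$P\subseteq\omega$ such that every $a\in\A$ satisfies $a\subseteq^*P$ or
$a\perp P$. The partitioners form a Boolean algebra containing $\A$ and the
finite sets. We work with almost-normality through the following criterion,
which comes from \cite{RR,Corral}.

\begin{proposition}[{see \cite[Proposition~2.5]{CRR}}]\label{prop:criterion}
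The family $\A$ is almost-normal if and only if, for every
$C\subseteq\omega$, some partitioner almost contains exactly those members of
$\A$ which meet $C$.
\end{proposition}

For a MAD family this partitioner is the least one above $C$.

\begin{lemma}\label{lem:hull}
Let $\A$ be an almost-normal MAD family. Every $C\subseteq\omega$ is contained
in a partitioner $\hull(C)$ such that:
\begin{enumerate}[label=(\roman*)]
\item if $a\in\A$ meets $C$, then $a\subseteq^*\hull(C)$;
\item if $P$ is a partitioner and $C\perp P$, then $\hull(C)\perp P$;
\item if $P$ is a partitioner and $C\subseteq^*P$, then $\hull(C)\subseteq^*P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be given by Proposition~\ref{prop:criterion}. No member of $\A$ meets
$C\setminus D$, so this set is finite by maximality. Put $\hull(C)=C\cup D$.
Then (i) holds. If $D$ meets a partitioner $P$, some $a\in\A$ meets $D\cap P$.
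This $a$ meets $C$ and is almost contained in $P$, so $C$ meets $P$. This
proves (ii), and (iii) is (ii) for $\omega\setminus P$.
\end{proof}

A sequence of \emph{columns} for $\A$ is a sequence $(K_n)_{n\in\omega}$ of
pairwise disjoint sets, each equal modulo a finite set to a member of $\A$.
Any sequence of distinct members of $\A$ becomes one after removing finitely
many points from each term. Columns are partitioners.

We follow \cite{Blass} for cardinal characteristics. The cardinals $\fb$ and
$\fd$ are the least sizes of an unbounded and of a dominating subset of
$(\Baire,\leq^*)$. The cardinal $\fs$ is the least size of a family such that
each infinite set is split by some member, and $\fr$ is the least size of a
family of infinite sets which are not all split by one set. The cofinality of
the null ideal is $\cofN$, and $\fd\leq\cofN\leq\fc$. We use
Bartoszy\'nski's characterization of it \cite[Section~2.3]{BJ}.

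\begin{proposition}\label{prop:slalom}
There is a family of $\cofN$ sequences $(S_j)_{j\in\omega}$, with
$S_j\subseteq\omega$ and $|S_j|\leq j+1$, such that for every $f\in\Baire$
some sequence in the family satisfies $f(j)\in S_j$ for almost all $j$.
\end{proposition}

Given $\B\subseteq\A$, a set \emph{weakly separates} $\B$ from
$\A\setminus\B$ if it meets every member of $\B$ and no other member of $\A$.
The cardinal $\ap$ is the least size of an almost disjoint family in which some
subfamily cannot be weakly separated from the rest \cite{Brendle}. One has
$\mathfrak p\leq\ap\leq\fb$. For the second inequality, weak separation of
branches in $2^{<\omega}$ shows that every subset of $\Cantor$ of size less
than $\ap$ is a $\lambda$-set, while some subset of size $\fb$ is not
\cite[Theorem~9.1]{vD}.

The axiom $\OCA$ says that if the pairs from a separable metrizable space are
colored with $0$ and $1$, and color $0$ is open, then either there is an
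uncountable $0$-homogeneous set or the space is a countable union of
$1$-homogeneous sets. It implies $\fb>\omega_1$ \cite[Chapter~8]{Tod}.

An interval partition $I$, with intervals $I_n=[t_n,t_{n+1})$ and
$0=t_0<t_1<\cdots$, \emph{absorbs} $f\in\Baire$ if $f(t_n)\leq t_{n+1}$ for
almost all $n$. The partition given by $t_{n+1}=\max\{g(t_n),t_n+1\}$ absorbs
every $f\leq^*g$. We may therefore fix a family $\mathcal I$ of at most $\fd$
interval partitions such that any fewer than $\fb$ functions are absorbed by
a single member of $\mathcal I$.

Finally, let $V[G]$ be the Cohen, Miller or Mathias model, with intermediate
models $V[G_\alpha]$ for $\alpha<\omega_2$. These satisfy $\CH$. We use the
usual \emph{reflection} fact: given finitely many reals, sets of reals and
functions from reals to reals in $V[G]$, some $V[G_\alpha]$ contains the
reals, contains the traces of the sets, is closed under the functions, and
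contains their restrictions. In particular, if $\F\subseteq\Baire$ is
unbounded in $V[G]$, then for some $\alpha$ the set $\F\cap V[G_\alpha]$
belongs to $V[G_\alpha]$ and is unbounded there.

\section{No almost-normal MAD families under
\texorpdfstring{$\ap>\omega_1$}{ap > omega1}}\label{sec:gap}

In this section and the next, $\A$ is an almost-normal MAD family.

Our model is the classical Luzin gap on $2^{<\omega}$, in which the branch
through $z$ is paired with the set of nodes that just leave it; see
\cite{TodGaps}. We copy it into a tree of partitioners. As in \cite{Corral},
the contradiction will come from turning a weak separation into a separation.

Call a partitioner \emph{large} if it almost contains infinitely many members
of $\A$.

\begin{lemma}\label{lem:tree}
There are large partitioners $D_s$, for $s\in2^{<\omega}$, such that
$D_\emptyset=\omega$ and each $D_s$ is the disjoint union of
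$D_{s^\frown0}$ and $D_{s^\frown1}$.
\end{lemma}

\begin{proof}
Given a large partitioner $P$, choose columns $K_n\subseteq^*P$ and let
$Q=\hull(\bigcup_nK_{2n})$. Then $K_{2n}\subseteq Q$ and $K_{2n+1}\perp Q$ for
all $n$, so $P\cap Q$ and $P\setminus Q$ are both large. Now recurse.
\end{proof}

Say that $X\subseteq\omega$ \emph{converges} to $z\in\Cantor$ if
$X\subseteq^*D_{z\restr n}$ for every $n$. In that case $\hull(X)$ also
converges to $z$, by Lemma~\ref{lem:hull}(iii). Sets converging to different
points are almost disjoint.

Fix an injection $\sigma:2^{<\omega}\to\omega$ with $\sigma(s)\in D_s$ and
$\sigma(s)\geq|s|$. For $z\in\Cantor$, put
\[
 B_z=\{\sigma(z\restr n):n\in\omega\},\qquad E_z=\hull(B_z),
\]
and choose $a_z\in\A$ meeting $B_z$. Then $a_z\subseteq^*E_z$, and all three
sets converge to $z$. Let $f_z(m)$ be the least $k>m$ such that
\[
 a_z\cap[m,k)\neq\emptyset\qquad\text{and}\qquad
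 E_z\setminus k\subseteq D_{z\restr(m+2)}.
\]

Fix an interval partition $I$, with $I_n=[t_n,t_{n+1})$, and let $Z_I$ be the
set of those $z$ for which $I$ absorbs $f_z$. Since $t_{n-1}+2\geq n+1$, every
$z\in Z_I$ satisfies, for almost all $n$,
\begin{equation}\label{eq:tube}
 \emptyset\neq a_z\cap I_n\subseteq E_z\cap I_n\subseteq D_{z\restr(n+1)}.
\end{equation}
For $z\in Z_I$, define
\[
 X_z=\bigcup_{n\in\omega}I_n\cap
 \bigl(D_{z\restr n}\setminus D_{z\restr(n+1)}\bigr),
 \qquad P_z=\hull(X_z).
\]
These two sets depend on $I$. Both converge to $z$. By \eqref{eq:tube} we have
$X_z\perp E_z$. Since $E_z$ is a partitioner, it follows that $P_z\perp E_z$,
and therefore
\begin{equation}\label{eq:orth}
 P_z\perp a_z\qquad\text{and}\qquad P_z\perp B_z.
\end{equation}

\begin{lemma}\label{lem:gap}
For every $C\subseteq\omega$, there are only countably many $z\in Z_I$ such
that $C$ meets $a_z$ and $C\perp P_z$.
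\end{lemma}

\begin{proof}
Let $D=\hull(C)$. If $z$ is as in the statement, then $a_z\subseteq^*D$ and
$D\perp P_z$, by Lemma~\ref{lem:hull}. So there is $m(z)$ such that, for all
$n\geq m(z)$, \eqref{eq:tube} holds and
\[
 a_z\cap I_n\subseteq D,\qquad X_z\cap I_n\cap D=\emptyset.
\]
It is enough to show that $z\mapsto z\restr m(z)$ is injective. Suppose that
$y\neq z$ have the same image, and let $n$ be the first place where they
differ. Then $n\geq m(y)=m(z)$. Pick $k\in a_y\cap I_n$. We have $k\in D$ and
\[
 k\in D_{y\restr(n+1)}=D_{z\restr n}\setminus D_{z\restr(n+1)}.
\]
Thus $k\in X_z\cap I_n\cap D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ap}
If there is an almost-normal MAD family, then $\ap=\omega_1$.
\end{proposition}

\begin{proof}
Suppose that $\ap>\omega_1$, and take $Y\subseteq\Cantor$ of size $\omega_1$.
Since $\fb\geq\ap$, we have $Y\subseteq Z_I$ for some $I$. The sets $a_z$ and
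$P_z$, for $z\in Y$, are pairwise almost disjoint, by \eqref{eq:orth} and by
convergence. Discard those $P_z$ which are finite. What remains is an almost
disjoint family of size $\omega_1<\ap$. Hence some $C$ meets $a_z$ and
satisfies $C\perp P_z$ for every $z\in Y$. This contradicts
Lemma~\ref{lem:gap}.
\end{proof}

\section{Thin sets and the Open Coloring Axiom}\label{sec:thin}

The gap can also be weakly separated without using $\ap$. It suffices to find
uncountably many points of $\Cantor$ which do not branch during infinitely
many long intervals.

\begin{definition}
Let $L$ be an interval partition. A set $Y\subseteq\Cantor$ is
\emph{$L$-thin} if there are infinitely many $k$ such that no two members of
$Y$ have their first difference in $L_k$.
\end{definition}

\begin{lemma}\label{lem:cover}
There is a family of at most $\fd$ pairs $(Z,L)$, where $Z\subseteq\Cantor$
and $L$ is an interval partition, such that:
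\begin{enumerate}[label=(\roman*)]
\item for each pair $(Z,L)$, every $L$-thin subset of $Z$ is countable;
\item every subset of $\Cantor$ of size less than $\fb$ lies in one of the
sets $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $I\in\mathcal I$. For $z\in Z_I$, let $g_z(m)$ be the least $k>m$ such
that
\[
 P_z\setminus k\subseteq D_{z\restr m}\qquad\text{and}\qquad
 \sigma(z\restr n)\in a_z\text{ for some }n\in[m,k).
\]
For $J\in\mathcal I$, with intervals $[u_k,u_{k+1})$, let $Z$ be the set of
$z\in Z_I$ such that $J$ absorbs $g_z$, and let $L_k=[u_{2k},u_{2k+2})$. This
gives one pair $(Z,L)$ for each $(I,J)\in\mathcal I^2$. Choosing first $I$ and
then $J$, we obtain (ii).

For (i), let $Y\subseteq Z$ be $L$-thin, and let $N$ be the infinite set of
indices $k$ witnessing this. Put
\[
 C=\{\sigma(y\restr n):y\in Y,\ k\in N,\ u_{2k+1}\leq n<u_{2k+2}\}.
\]
Each $k$ contributes only finitely many points to $C$. Fix $z\in Y$. For all
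large $k\in N$, some $n\in[u_{2k+1},u_{2k+2})$ has $\sigma(z\restr n)\in a_z$.
Since $\sigma$ is injective, $C$ meets $a_z$.

Now let $k\in N$ be so large that
$P_z\setminus u_{2k+1}\subseteq D_{z\restr u_{2k}}$, and suppose that a point
$\sigma(y\restr n)$ contributed by $k$ belongs to $P_z$. This point is at
least $n\geq u_{2k+1}$, so it lies in $D_{z\restr u_{2k}}$. It also lies in
$D_{y\restr u_{2k}}$. Hence $y$ and $z$ agree below $u_{2k}$. As $k\in N$, they
agree below $u_{2k+2}$, and so $\sigma(y\restr n)\in B_z$. We have shown that
$C\cap P_z\subseteq^*B_z$. By \eqref{eq:orth}, $C\perp P_z$.

Since this holds for every $z\in Y$, Lemma~\ref{lem:gap} shows that $Y$ is
countable.
\end{proof}

The coloring in the next proof is a rescaling of the parity coloring studied
in \cite{GKKS}.

\begin{proposition}\label{prop:oca}
If there is an almost-normal MAD family, then $\OCA$ fails.
\end{proposition}

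\begin{proof}
Assume $\OCA$. Then $\fb>\omega_1$, so some pair $(Z,L)$ from
Lemma~\ref{lem:cover} has $Z$ uncountable. Color a pair from $Z$ by the parity
of the $k$ such that its first difference lies in $L_k$. Both colors are open,
and either alternative of $\OCA$ gives an uncountable homogeneous subset of
$Z$. Every homogeneous set is $L$-thin, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cof}
If there is an almost-normal MAD family, then $\cofN=\fc$.
\end{proposition}

\begin{proof}
We first show that, for any $L$, the space $\Cantor$ is a union of $\cofN$
sets which are $L$-thin. Group the intervals of $L$ into consecutive blocks,
the $j$th block consisting of $j+1$ intervals, and let $v_j$ be the right
endpoint of the $j$th block. Apply Proposition~\ref{prop:slalom} to the
functions $j\mapsto z\restr v_j$. It shows that $\Cantor$ is covered by
$\cofN$ sets of the form
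\[
 Y=\{z:z\restr v_j\in S_j\text{ for all }j\geq j_0\},
 \qquad S_j\subseteq2^{v_j},\quad|S_j|\leq j+1.
\]
A binary tree with at most $j+1$ leaves has at most $j$ branching nodes. So,
for each $j\geq j_0$, one of the $j+1$ intervals in the $j$th block contains
no first difference of two members of $Y$. Thus $Y$ is $L$-thin.

It follows that every set $Z$ from Lemma~\ref{lem:cover} has size at most
$\cofN$. These sets cover $\Cantor$, so $\fc\leq\fd\cdot\cofN=\cofN$.
\end{proof}

\section{Weak \texorpdfstring{$\lambda$}{lambda}-spaces and the splitting and
reaping numbers}\label{sec:lambda}

Both MAD families and weak $\lambda$-spaces lead to the following situation.
It is a morphism in the sense of \cite[Section~4]{Blass}, and so it yields two
dual inequalities.

\begin{lemma}\label{lem:morphism}
Suppose that we are given $h_S\in\Baire$ for each $S\subseteq\omega$, and
$N_h\in[\omega]^\omega$ for each $h\in\Baire$, such that $S$ does not split
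$N_h$ whenever $h_S\leq^*h$. Then $\fb\leq\fs$ and $\fr\leq\fd$.
\end{lemma}

\begin{proof}
Given fewer than $\fb$ sets $S$, let $h$ bound their functions $h_S$. None of
these sets splits $N_h$, so $\fb\leq\fs$. If $\mathcal D$ is a dominating
family, then no $S$ splits every $N_h$ with $h\in\mathcal D$, so
$\fr\leq\fd$.
\end{proof}

For MAD families we need less than almost-normality. Following \cite{GS}, call
$\A$ \emph{strongly $\aleph_0$-separated} if, for any two disjoint countable
subfamilies, some partitioner almost contains every member of the first and no
member of the second. Almost-normal families have this property
\cite[Lemma~3.2]{GS}.

\begin{proposition}\label{prop:separated}
If there is a strongly $\aleph_0$-separated MAD family $\A$, then
$\fb\leq\fs$ and $\fr\leq\fd$.
\end{proposition}

\begin{proof}
Fix columns $(K_n)$. For $S\subseteq\omega$, choose a partitioner $Q_S$ and a
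function $h_S$ such that $K_n\setminus h_S(n)$ is contained in $Q_S$ when
$n\in S$, and is disjoint from $Q_S$ when $n\notin S$. For $h\in\Baire$, put
$x_n=\min(K_n\setminus h(n))$, choose $a\in\A$ meeting $\{x_n:n\in\omega\}$,
and let $N_h=\{n:x_n\in a\}$.

If $h_S\leq^*h$, then for almost all $n$ we have $x_n\in Q_S$ exactly when
$n\in S$. Since $Q_S$ does not split $a$, the set $S$ does not split $N_h$.
Apply Lemma~\ref{lem:morphism}.
\end{proof}

In the next proof, the passage from (a) to (b) is the argument of
\cite[Proposition~5.1]{CRR}, carried out for all sets $S$ at once and not only
for a splitting family.

\begin{theoremproof}{thm:lambda}
\emph{(a) implies (b).} Let $X$ be a first countable weak $\lambda$-space, and
let $D\subseteq X$ be countable and not $G_\delta$. Weak $\lambda$-spaces are
$T_1$, so $D$ is infinite. Enumerate it injectively as $\{d_n:n\in\omega\}$,
and let $(U(n,m))_{m\in\omega}$ be a decreasing open base at $d_n$. For
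$x\in X\setminus D$, let $f_x(n)$ be the least $m$ with $x\notin U(n,m)$, and
put $\F=\{f_x:x\in X\setminus D\}$. If $h$ bounded $\F$, we would have
\[
 D=\bigcap_{m\in\omega}\bigcup_{n\in\omega}U(n,\max\{h(n),m\}).
\]
So $\F$ is unbounded.

Given $S$, partition $X$ into $F_\sigma$ sets $H^0,H^1$ with $d_n\in H^1$
exactly when $n\in S$. Write $H^i$ as an increasing union of closed sets
$F^i_n$. If $d_n\in H^i$, choose $h_S(n)$ so that $U(n,h_S(n))$ is disjoint
from $F^{1-i}_n$. Now let $x\in H^i\setminus D$, and let $n$ be so large that
$x\in F^i_n$. If $f_x(n)>h_S(n)$, then $x\in U(n,h_S(n))\cap F^i_n$, and hence
$d_n\in H^i$. Therefore $S$ does not split $\{n:f_x(n)>h_S(n)\}$.

\smallskip
\emph{(b) implies (a).} Let $X$ be the disjoint union of $\omega$ and $\F$.
Make the points of $\F$ isolated, and give $n\in\omega$ the basic
neighborhoods $U(n,m)=\{n\}\cup\{f\in\F:f(n)>m\}$. This space is first
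countable and $T_1$. A $G_\delta$ set containing $\omega$ contains a set of the
form $\bigcap_j\bigcup_nU(n,k_j(n))$. Since $\F$ is unbounded, some $f\in\F$ is
dominated by none of the $k_j$, and this $f$ lies in the intersection. So $X$
is not a $\lambda$-space.

Suppose that $T\subseteq\omega$, $\mathcal E\subseteq\F$ and $h\in\Baire$ are
such that every $f\in\mathcal E$ satisfies $f(n)\leq h(n)$ for almost all
$n\notin T$. Then $T\cup\mathcal E$ is $F_\sigma$, because it is the union over
$j$ of the closed sets
\[
 T\cup\{f\in\mathcal E:f(n)\leq\max\{h(n),j\}\text{ for all }n\notin T\}.
\]
Let $Y,Z\subseteq X$ be countable and disjoint. Put $S=Y\cap\omega$ and
\[
 H=S\cup\{f\in\F:f(n)\leq h_S(n)\text{ for almost all }n\notin S\}.
\]
By (b), every $f\in\F\setminus H$ satisfies $f(n)\leq h_S(n)$ for almost all
$n\in S$. So both $H$ and $X\setminus H$ are $F_\sigma$. Countable subsets of
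$\F$ are open and $F_\sigma$. Hence $(H\cup(Y\cap\F))\setminus(Z\cap\F)$ is
both $F_\sigma$ and $G_\delta$. It contains $Y$ and is disjoint from $Z$.

\smallskip
\emph{The inequalities.} Assume (b). For each $h$, choose $f\in\F$ such that
$N_h=\{n:f(n)>h(n)\}$ is infinite. If $h_S\leq^*h$, then
$N_h\subseteq^*\{n:f(n)>h_S(n)\}$. So Lemma~\ref{lem:morphism} applies.

\smallskip
\emph{The case $\fb=\fs=\fc$.} Enumerate $\mathcal P(\omega)$ as
$\{S_\alpha:\alpha<\fc\}$ and $\Baire$ as $\{g_\alpha:\alpha<\fc\}$. Choose an
infinite $x_\alpha$ split by no $S_\beta$ with $\beta\leq\alpha$. Let
$f_\alpha$ equal $g_\alpha+1$ on $x_\alpha$ and $0$ elsewhere. Then
$\F=\{f_\alpha:\alpha<\fc\}$ is unbounded. Let $h_{S_\beta}$ bound
$\{f_\alpha:\alpha<\beta\}$. The set $\{n:f_\alpha(n)>h_{S_\beta}(n)\}$ is
finite if $\alpha<\beta$, and is contained in $x_\alpha$ if $\alpha\geq\beta$.
In neither case is it split by $S_\beta$.

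\smallskip
\emph{The Cohen model.} Suppose that (b) holds in $V[G]$. By reflection,
choose $\alpha$ so that $\F\cap W$ belongs to $W=V[G_\alpha]$ and is unbounded
there. Let $S$ be the $\alpha$th Cohen real. Both $S$ and $h_S$ lie in the
extension of $W$ by a countable subproduct $\mathbb Q$ of the remaining
forcing. Let $\dot S$ and $\dot h$ be $\mathbb Q$-names for them, with $\dot S$
canonical.

Work in $W$. Given $q\in\mathbb Q$ and $i<2$, for almost all $n$ some extension
of $q$ forces $\chi_{\dot S}(n)=i$ and decides $\dot h(n)$. Let $e_{q,i}(n)$ be
a value so decided. Choose $f\in\F\cap W$ dominated by none of the countably
many functions $e_{q,i}$. By genericity, for each $i<2$ there are infinitely
many $n$ with $f(n)>h_S(n)$ and $\chi_S(n)=i$. This contradicts (b).
\end{theoremproof}

\begin{remark}
By \cite[Corollary~3.5]{CRR}, statement (a) holds when $\fb<\fs$. Together
with Theorem~\ref{thm:lambda}, this shows that $\fb<\fs$ implies
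$\fr\leq\fd$.
\end{remark}

\section{Almost-normal MAD families in the Cohen and Miller models}
\label{sec:bounded}

The hull converts ``infinitely often'' into ``almost always'' for members of
$\A$. We use this to bound any fewer than $\fd$ of them on a sequence of
columns.

\begin{proposition}\label{prop:bounded}
If there is an almost-normal MAD family $\A$, then there is an unbounded set
$\F$ of nondecreasing functions all of whose subsets of size less than $\fd$
are bounded.
\end{proposition}

\begin{proof}
Fix columns $(K_n)$. Let $\A'$ consist of the $a\in\A$ such that $a\perp K_n$
for all $n$, and $a\cap K_n\neq\emptyset$ for infinitely many $n$. Put
\[
 p_a(n)=\max\Bigl(\{0\}\cup\bigcup_{m\leq n}(a\cap K_m)\Bigr),
 \qquad\F=\{p_a:a\in\A'\}.
\]
Given $h\in\Baire$, choose points $x_n\in K_n$ with $x_n>h(n)$. Any $a\in\A$
meeting $\{x_n:n\in\omega\}$ belongs to $\A'$ and has $p_a\not\leq^*h$. So $\F$
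is unbounded.

Let $\B\subseteq\A'$ have size less than $\fd$. For $a\in\B$ and $m\in\omega$,
choose a point $q_a(m)\in a\cap\bigcup_{n\geq m}K_n$. There is an increasing
$g$ such that, for each $a\in\B$, we have $q_a(m)<g(m)$ for infinitely many
$m$. For such $m$, the point $q_a(m)$ belongs to
\[
 C=\bigcup_{n\in\omega}\{k\in K_n:k<g(n)\}.
\]
Thus $C$ meets every $a\in\B$, while $C\perp K_n$ for all $n$. By
Lemma~\ref{lem:hull}, $\hull(C)$ almost contains every $a\in\B$ and has finite
intersection with every column. Choose a strictly increasing $h$ with
$\hull(C)\cap K_n\subseteq h(n)$ for all $n$. Then $p_a\leq^*h$ for every
$a\in\B$.
\end{proof}

\begin{theoremproof}{thm:main}
Items (1)--(5) follow, in this order, from Propositions~\ref{prop:ap},
\ref{prop:oca}, \ref{prop:cof}, \ref{prop:separated} and \ref{prop:bounded}.
\end{theoremproof}

To apply Proposition~\ref{prop:bounded} we use a standard observation.

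\begin{lemma}\label{lem:nonmeager}
If $\F$ is an unbounded set of nondecreasing functions, then the set
$\{x\in\Baire:x\leq f\text{ for some }f\in\F\}$ is nonmeager.
\end{lemma}

\begin{proof}
Let $O_i\subseteq\Baire$ be dense and open, for $i\in\omega$. For
$s\in\omega^{<\omega}$, $i\in\omega$ and $n\geq|s|$, pad $s$ with zeros up to
length $n$, and extend the result properly to some $t$ with $[t]\subseteq O_i$.
Let $e_{s,i}(n)$ be the largest entry of $t$. Choose $f\in\F$ dominated by no
$e_{s,i}$. If $s\leq f$ on its domain, take $n\geq|s|$ with
$f(n)>e_{s,i}(n)$. The corresponding $t$ is also below $f$, since $f$ is
nondecreasing. Recursion on $i$ gives $x\leq f$ in $\bigcap_iO_i$.
\end{proof}

\begin{corollary}\label{cor:cohen-miller}
There is no almost-normal MAD family in the Cohen model or in the Miller model.
\end{corollary}

\begin{proof}
Otherwise, let $\F$ be given by Proposition~\ref{prop:bounded}. Choose $\alpha$
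so that $\F_\alpha=\F\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is
unbounded there. By Lemma~\ref{lem:nonmeager}, the set of functions lying below
members of $\F_\alpha$ is nonmeager in $V[G_\alpha]$. Cohen forcing, and
countable support iterations of Miller forcing, preserve nonmeager sets
\cite[Sections~3.3, 6.3 and~7.3]{BJ}. Since bounded sets are meager,
$\F_\alpha$ is unbounded in $V[G]$. But $|\F_\alpha|=\omega_1<\fd$ in both
models, a contradiction.
\end{proof}

\section{Almost-normal MAD families in the Mathias model}\label{sec:mathias}

In the Mathias model $\fb=\fs=\fc$, so items (3)--(5) of
Theorem~\ref{thm:main} give no information. We show that the hull of a set
read from a Mathias real would violate the Laver property.

We need two standard facts; see \cite[Sections~6.3 and~7.4]{BJ} and
\cite[Section~11.8]{Blass}. First, a Mathias extension $W[m]$ factors as
$W[\U][m]$. Here $\U$ is an ultrafilter generic for
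$([\omega]^\omega,\subseteq^*)$, which adds no countable sequences of reals,
and $m$ is generic for the forcing $\mathbb M_\U$. The conditions of
$\mathbb M_\U$ are the pairs $(s,Y)$ with $s$ finite and $Y\in\U$ lying above
$s$. The real $m$ is almost contained in every member of $\U$.

Second, the Mathias model $V[G]$ has the Laver property over each
$V[G_\beta]$. That is, if $(F_n)\in V[G_\beta]$ is a sequence of finite sets
and $x\in V[G]\cap\prod_nF_n$, then some sequence $(T_n)\in V[G_\beta]$
satisfies $x(n)\in T_n\subseteq F_n$ and $|T_n|\leq2^n$ for all $n$.

\begin{proposition}\label{prop:mathias}
There is no almost-normal MAD family in the Mathias model.
\end{proposition}

\begin{proof}
Suppose that $\A\in V[G]$ is one. Fix columns $(K_n)$, the map $\hull$, and a
map choosing for each infinite $X$ a member $a(X)$ of $\A$ which meets $X$. By
reflection, some $W=V[G_\alpha]$ contains $(K_n)$, is closed under both maps,
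and contains their restrictions. Write $V[G_{\alpha+1}]=W[\U][m]$ as above.

Put $\pi(X)=\{n:X\cap K_n\neq\emptyset\}$. Let $\G\in W[\U]$ be the set of
pairs $(a,P)$, with $a=a(X)$ and $P=\hull(X')$ for some $X,X'\in W$, such that
\[
 \pi(a)\in\U,\qquad\pi(P)\notin\U,\qquad P\perp K_n\text{ for all }n.
\]
Say that $S$ \emph{separates} $(a,P)$ if $a\subseteq^*S$ and $S\perp P$. Say
that it does so \emph{on an interval} $I$ if $a\cap I\subseteq S$ and
$S\cap P\cap I=\emptyset$. We prove two contradictory claims.

\begin{claim}
For every sequence $(S_i)_{i\in\omega}\in W[\U]$ of subsets of $\omega$, some
pair in $\G$ is separated by no $S_i$.
\end{claim}

\begin{proof}[Proof of the claim]
The sequence belongs to $W$, and we work there. Let $N\subseteq\omega$ be
infinite. By shrinking $N$, assume that each $i$ has one of two types: the set
$S_i\cap K_n$ is finite for almost all $n\in N$ (type $0$), or it is infinite
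for almost all $n\in N$ (type $1$). Split $N$ into infinite sets $N_0,N_1$.

For $n\in N_0$, choose $x_n\in K_n$ outside each $S_i$ such that $i\leq n$ and
$S_i\perp K_n$. Let $a=a(\{x_n:n\in N_0\})$ and $N'=\{n\in N_0:x_n\in a\}$.
Then $N'\subseteq\pi(a)$ is infinite, and $a\not\subseteq^*S_i$ for every $i$
of type $0$.

Let $E=\hull(\bigcup_{n\in N_0}K_n)$. For $n\in N_1$ we have $E\perp K_n$. So
there is a finite $F_n\subseteq K_n\setminus E$ containing a point of each
$S_i$ such that $i\leq n$ and $S_i$ meets $K_n$. Let
$P=\hull(\bigcup_{n\in N_1}F_n)$. Then $P$ meets $S_i$ for every $i$ of
type $1$. By Lemma~\ref{lem:hull}(ii), $P\perp K_n$ for all $n$, and
$P\perp E$. The latter gives $\pi(P)\perp N'$.

No $S_i$ separates $(a,P)$, and $N'$ forces $(a,P)\in\G$. Since $N$ was
arbitrary, the claim follows from the genericity of $\U$.
\end{proof}

\begin{claim}
There is a countable family of sets in $W[\U]$ such that every pair in $\G$ is
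separated by one of them.
\end{claim}

\begin{proof}[Proof of the claim]
In $V[G]$, put $C=\bigcup_{n\in m}K_n$. If $(a,P)\in\G$, then
$m\subseteq^*\pi(a)$ and $m\perp\pi(P)$. So $C$ meets $a$ and $C\perp P$.
Hence $\hull(C)$ separates every pair in $\G$.

Let $m_0<m_1<\cdots$ enumerate $m$, and put $I_n=[m_n,m_{n+1})$. Apply the
Laver property over $W[\U][m]$ to $n\mapsto\hull(C)\cap I_n$. We obtain sets
$T_n\subseteq\mathcal P(I_n)$ with $|T_n|\leq2^n$, such that for every pair
in $\G$ and almost all $n$, some member of $T_n$ separates the pair on $I_n$.
Choose names $\dot T_n$ and a condition $q\in\mathbb M_\U$ forcing this, and
work in $W[\U]$.

For a finite set $s$ and an integer $k$, let $\G_{s,k}$ consist of the pairs
in $\G$ for which there is a condition $(s,Y)\leq q$, with $k\in Y$, forcing
that some member of $\dot T_{|s|}$ separates the pair on $\dot I_{|s|}$. Since
stems can be lengthened, the countably many sets $\G_{s,k}$ cover $\G$.

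Fix $s$ and $k$, and put $r=2^{|s|}$. Take finitely many pairs from
$\G_{s,k}$, and let $Y\in\U$ be the intersection of their witnesses. For any
$l\in Y$ above $k$, the condition $(s\cup\{k,l\},Y\setminus(l+1))$ extends all
the witnessing conditions and forces $\dot I_{|s|}=[k,l)$. By deciding
$\dot T_{|s|}$, we find $r$ sets such that each of the chosen pairs is
separated on $[k,l)$ by one of them. Here $l$ can be arbitrarily large.

For a given pair and a given $l$, the $r$-tuples in which some entry separates
the pair on $[k,l)$ form a closed subset of $\mathcal P(\omega)^r$. We have
shown that these closed sets have the finite intersection property. By
compactness, one $r$-tuple lies in all of them. For each pair in $\G_{s,k}$,
some entry of this tuple works for infinitely many $l$, and so separates the
pair. The entries of these tuples, over all $s$ and $k$, form the required
family.
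\end{proof}

The two claims contradict each other.
\end{proof}

\begin{theoremproof}{thm:models}
We take the values of the cardinals from \cite[Section~11]{Blass}. The Sacks
model satisfies $\cofN<\fc$, so Theorem~\ref{thm:main}(3) applies. The Hechler
and Laver models satisfy $\fs<\fb$, and the random model satisfies $\fd<\fr$,
so Theorem~\ref{thm:main}(4) applies. The other three models are covered by
Corollary~\ref{cor:cohen-miller} and Proposition~\ref{prop:mathias}.
\end{theoremproof}

\end{document}
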